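\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[theorem]{\sc Lemma}
\newtheorem{Proposition}[theorem]{\sc Proposition}
\newtheorem{Corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title[Homogeneous tuples with tempered representation]{Homogeneous operator tuples with tempered associated representation}
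\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every irreducible bounded symmetric domain, we classify all homogeneous
tuples of operators whose associated representation is a finite sum of tempered
representations with regular infinitesimal character. No Cowen-Douglas condition
is imposed. The tuples are induced from the $L^2$-cohomology, in arbitrary
degree, of homogeneous holomorphic vector bundles over the domain and its
boundary components. Every discrete series representation, holomorphic or not,
is associated with exactly one tuple, and a regular tempered representation of
split rank $m$ with exactly $2^m$. All the tuples in the classification are
similar to direct sums of these basic ones.
\end{abstract}

\maketitle

Let $\D\subset\C^d$ be an irreducible bounded symmetric domain of rank $r$ in
its Harish-Chandra realization. Let $G$ be the universal covering group of the
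identity component of its automorphism group. A commuting $d$-tuple $T$ of
bounded operators with joint spectrum in $\overline\D$ is {\em homogeneous},
with {\em associated} unitary representation $\pi$, if
\begin{equation}\label{hom}
\pi(g)^{-1}f(T)\,\pi(g)=(f\circ g)(T)
\end{equation}
for all $g\in G$ and all $f$ holomorphic near $\overline\D$. The basic problem
is to describe all such pairs $(\pi,T)$.

For the disc, Bagchi and Misra \cite{BM} found the homogeneous weighted shifts,
and Hazra \cite{Ha} treated blocks of dimension two. Kor\'anyi and Misra
classified the homogeneous operators in the Cowen-Douglas class, first the
multiplicity-free ones \cite{KM1,KM2} and then all of them \cite{KM3}. In higher
rank the theory has dealt with tuples on spaces of holomorphic sections
\cite{AZ,MU,KM4} and with normal tuples \cite{MNV}. In \cite{KM4} it is shown for
the ball that homogeneous Cowen-Douglas tuples are similar to direct sums of
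basic ones. The Cowen-Douglas condition, however, confines $\pi$ to sums of
highest or lowest weight representations. Here we drop it and obtain a complete
answer for a class of representations which carries the whole Plancherel measure
of $G$.

An irreducible homogeneous bundle $E_V$ is given by an irreducible unitary
representation $V$ of the isotropy group $K$. Write its highest weight as
$\lambda-\rho$, and let $q(\lambda)$ be the number of positive noncompact roots
$\beta$ with $(\lambda,\beta)>0$. The Bergman space of $E_V$ is zero unless
$q(\lambda)=0$. Our first theorem shows that the other bundles give homogeneous
tuples too, as in the theorem of Borel, Weil and Bott.

\begin{theorem}\label{thA}
Let $\lambda$ be regular. Multiplication by the coordinate functions defines a
homogeneous tuple $T_V$ on the $L^2$ Dolbeault cohomology of $E_V$ in degree
$q(\lambda)$. Its associated representation is the discrete series
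representation $\delta_\lambda$, and it is the only tuple associated with
$\delta_\lambda$. For $w\in\D$, the Koszul homology of $T_V-w$ is the fibre of
$E_V$ at $w$ in degree $q(\lambda)$ and is zero in all other degrees.
\end{theorem}

For $0<q(\lambda)<d$, neither $T_V$ nor its adjoint has a joint eigenvalue in
$\D$. Thus $T_V$ lies outside the Cowen-Douglas theory.

We call an irreducible representation {\em regular tempered of split rank $m$}
if it has regular infinitesimal character and is unitarily induced from a
discrete series representation on a parabolic subgroup $MAN$ with $\dim A=m$.

\begin{theorem}\label{thB}
An irreducible unitary representation of $G$ with regular infinitesimal
character is associated with at most $2^r$ homogeneous tuples. A regular
tempered representation of split rank $m$ is associated with exactly $2^m$.
\end{theorem}

For $0\le\ell\le r$ fix a boundary component of rank $r-\ell$; for $\ell=0$ this
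is $\D$ itself. In Section \ref{sec3} we attach a pair $T(\ell,\tau,V)$ to
certain {\em data} $(\ell,\tau,V)$. Here $\tau$ is an irreducible tempered
representation of the part of the Levi subgroup that fixes the component
pointwise, and $E_V$ is a homogeneous Hermitian holomorphic vector bundle over
the component, of any rank.

\begin{theorem}\label{thC}
Let $T$ be a homogeneous tuple whose associated representation $\pi$ is a finite
direct sum of regular tempered representations.
\begin{enumerate}
\item[(i)] A bounded invertible operator carries $(\pi,T)$ to a finite direct
sum of pairs $T(\ell,\tau,V)$ with distinct $(\ell,\tau)$.
\item[(ii)] The space of bounded operators intertwining the pairs
$T(\ell,\tau,V)$ and $T(\ell',\tau',V')$ is zero if
$(\ell,\tau)\ne(\ell',\tau')$. Otherwise it is the space of homomorphisms of
homogeneous holomorphic bundles $E_V\to E_{V'}$. In particular, the data in
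{\rm(i)} are unique up to isomorphism.
\item[(iii)] $T$ is similar to a direct sum of homogeneous tuples with
irreducible associated representations, each having $\overline\D$ as a complete
spectral set.
\end{enumerate}
\end{theorem}

The classification up to unitary equivalence follows (Corollary \ref{unitary}).
For representations of the linear group with the infinitesimal character of a
finite dimensional representation, temperedness need not be assumed (Corollary
\ref{cohom}). We do not treat singular infinitesimal characters, and we do not
decide in general which non-tempered representations are associated with a
tuple.

The realization of $\delta_\lambda$ on $L^2$-cohomology is classical
\cite{NO,Sch}. The description of bundles by modules over a parabolic subalgebra
is that of \cite{KM2,KM4}. Splitting a tensor product by infinitesimal
characters, which we use to recover $T$ from $\pi$, is a device familiar from
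the translation principle and from \cite{BB}.

\section{Background material}

Let $\fg_0=\fk_0+\fp_0$ be the Lie algebra of $G$. Write
$\fg=\fp^++\fk+\fp^-$ for its complexification and $G^\C$ for the simply
connected group with Lie algebra $\fg$. Then $\D\subset\fp^+$, and
$\fq=\fk+\fp^-$ is the isotropy algebra at $0$. Let $\zeta\in\fk$ be the element
acting by $\pm1$ on $\fp^\pm$. The Killing form identifies each Cartan
subalgebra with its dual, and $\fp^-$ with the dual of $\fp^+$. Fix a Cartan
subalgebra $\ft$ of $\fk$ and a positive system containing the roots of
$\fp^+$. The sum of the latter is $2\rho_n=c\zeta$ with $c>0$. The Weyl groups
of $\fg$ and $\fk$ are $W$ and $W_K$.

For $g\in G$ and $z$ near $\overline\D$ we have
$\exp(-gz)\,g\exp z=\kappa(g,z)\exp Y(g,z)$, where $Y(g,z)\in\fp^-$ and
$\kappa(g,z)$ is lifted to the simply connected group of $\fk$. A finite
dimensional $\fq$-module $V$, always taken unitary for $K$, gives the multiplier
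$$J_V(g,z)=V(\kappa(g,z))\exp V(Y(g,z)).$$
The bundle $E_V$ is $\D\times V$ with the action $g(z,v)=(gz,J_V(g,z)v)$.

The following facts about the boundary can be found in \cite{WK,Lo,Sa}. For
$v\in\fp^+$ put $\xi_v=v+\bar v\in\fp_0$. A tripotent $e$ gives an
$\mathfrak{sl}_2$-triple $(h_e,e,\bar e)$, and $\fp^+$ splits into the
eigenspaces $\fp^+_j(e)$, $j=0,1,2$, of $\ad h_e$. Let $\fg_e$ be generated by
$\fp^+_0(e)$ and its conjugate, and $\fg^e$ by $\fp^+_2(e)$ and its conjugate.
Both are semisimple, and $\fg^e$ is also generated by the eigenspaces of
$\ad\xi_e$ for $\pm2$. The element $\zeta_e=\zeta-\frac12h_e$ centralizes
$\fg^e$. A Cayley transform takes $0$ to $e$ and $\zeta$ to
$$\eta_e=\zeta_e-\tfrac12\xi_e .$$

The boundary component through $e$ is $e+\D_e$, where $\D_e=\D\cap\fp_0^+(e)$.
Its stabilizer $P_e=L_eN_e$ is a maximal parabolic subgroup if $e\ne0$, and
$L_e$ is the centralizer of $\xi_e$. We have $L_e=L'_eG_e$ with commuting
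factors. Here $G_e$ is the analogue of $G$ for $\D_e$, and $L_e'N_e$ fixes the
component pointwise. The $\fg_e$-component of $\eta_e$ is the analogue of
$\zeta$ for $\D_e$, and the remaining part is central in $\fl_e$. At points of
the component, the derivative of $\exp t\xi_e$ is $\exp(-jt)$ on $\fp_j^+(e)$.
Tripotents of equal rank are conjugate under $K$.

Cartan subalgebras of $\fg_0$ will be written $\fh_0=\fb_0+\fa_0$ with
$\fb_0\subset\fk_0$ and $\fa_0\subset\fp_0$. Real and imaginary parts in $\fh$
refer to the real form $i\fb_0+\fa_0$.

\begin{Lemma}\label{cartan}
There are orthogonal tripotents $e_1,\dots,e_m$ such that the $\xi_{e_i}$ form a
basis of $\fa_0$ and are coroots of real roots. The conjugates of $\zeta$ in
$\fh$ having the same orthogonal projection to $\fb$ as $\zeta$ are exactly the
$2^m$ elements $\eta_e$ with $e=\sum\pm e_i$.
\end{Lemma}

\begin{proof}
Let $\xi_v\in\fa_0$, and let $v=\sum t_je_j$, $t_1>t_2>\dots>0$, be the spectral
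decomposition. A maximal abelian subspace of $\fp_0$ containing $\fa_0$ is
spanned by the $\xi_u$ with $u$ in a frame, so it contains the $\xi_{e_j}$. By
uniqueness of the decomposition, $\fb_0$ centralizes each $e_j$. Hence
$\xi_{e_j}\in\fa_0$. A vector $v$ with the largest possible number of terms
gives the basis. In the $\mathfrak{sl}_2$ of $e_i$, an eigenvector $n_i$ of
$\ad\xi_{e_i}$ for the eigenvalue $2$ commutes with $\fb_0$ and with the other
$\xi_{e_j}$. It is therefore a root vector, with coroot $\xi_{e_i}$.

The element $\zeta_e$ does not depend on the signs in $e$. It centralizes $\fh$
and so lies in $\fb$, while $h_e\perp\fb$. Thus $\zeta_e$ is the projection of
$\zeta$. If $\zeta_e+\frac12\sum s_i\xi_{e_i}$ is conjugate to $\zeta$, then its
eigenvalue $s_i$ on $n_i$ is $0$ or $\pm1$. Since $\xi_{e_i}$ and $h_{e_i}$ have
the same norm, comparison of Killing norms gives $s_i=\pm1$.
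\end{proof}

\begin{Lemma}\label{conj}
Let $e=\sum e_i$ be a sum of orthogonal tripotents and $\nu=\sum\nu_i\xi_{e_i}$
with all $\nu_i$ real and non-zero. Let $e',\nu'$ be of the same form. If
$g\in G^\C$ takes $\nu'$ to $\nu$ and $\eta_{e'}$ to $\eta_e$, then it takes
$\xi_{e'}$ to $\xi_e$. In particular $e$ and $e'$ have the same rank.
\end{Lemma}

\begin{proof}
Elements of $\fp_0$ conjugate under $G^\C$ are conjugate under $K$. So we may
assume $\nu'=\nu$. Put $u=\sum(\operatorname{sgn}\nu_i)e_i$. By uniqueness of
the spectral decomposition, $u$ depends only on $\nu$, and so
$\fg^{e}=\fg^u=\fg^{e'}$. In the coordinates given by a frame, the restricted
roots are among $\pm\varepsilon_i\pm\varepsilon_j$, $\pm2\varepsilon_i$,
$\pm\varepsilon_i$. Hence those vanishing on $\nu$ vanish on $\xi_u$. The
centralizer of $\nu$ in $G^\C$ is connected, so $g$ fixes $\xi_u$ and preserves
$\fg^u$. Finally, $-\frac12\xi_e$ and $-\frac12\xi_{e'}$ are the orthogonal
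projections of $\eta_e$ and $\eta_{e'}$ to $\fg^u$.
\end{proof}

We use five results of representation theory. For groups with infinite centre
see \cite{Wo,HW}; ``discrete series'' always means modulo the centre.

\smallskip
\noindent(A) \cite{Wo,HW}. Let $MA$ be the centralizer of $\fa_0$, let $\omega$
be a discrete series representation of $M$, and let $\nu\in\fa_0$. The
representation $\Ind_{MAN}^G(\omega\otimes e^{i\nu})$ does not depend on $N$,
and its infinitesimal character is $\Lambda=\Lambda_\omega+i\nu$ with
$\Lambda_\omega\in i\fb_0$. These representations carry the Plancherel measure,
and almost all of them are regular tempered. If $\Lambda$ is regular, the
character does not vanish identically on $\exp\fh_0$.

\smallskip
\noindent(B) \cite{HC}. The character $\Theta$ of a representation of finite
length, with a central character and a regular infinitesimal character, is a
locally integrable function. Let $C$ be a component of the complement in $\fa_0$
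of the hyperplanes of the real roots. On $\fb_0+C$, the product of
$\Theta(\exp X)$ with the Weyl denominator is a linear combination of the
functions $\exp(\Lambda,X)$, where $\Lambda\in\fh$ represents the infinitesimal
character. We call $\Lambda$ an {\em exponent} if its coefficient is non-zero
for some $C$. The exponents of $\delta_\lambda$ on $\ft$ form the orbit
$W_K\lambda$.

\smallskip
\noindent(C) \cite{NO,Sch,Wo}. Let $V$ be irreducible with highest weight
$\lambda-\rho$ and $\lambda$ regular. The square integrable harmonic
$(0,j)$-forms with values in $E_V$ form the representation $\delta_\lambda$ if
$j=q(\lambda)$, and are zero otherwise. Every discrete series representation
arises in this way. The Laplacian is a positive multiple of
$|\lambda|^2-|\rho|^2-\Omega$, where $\Omega$ is the Casimir operator.

\smallskip
\noindent(D) Let $\mathcal N$ be a module over a reductive Lie algebra with
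generalized infinitesimal character $\lambda$, and let $U$ be a finite
dimensional semisimple module. Then $\mathcal N\otimes U$ is a sum of primary
components $(\mathcal N\otimes U)_{\lambda+\mu}$, with $\mu$ a weight of $U$
\cite{Ko}.

Now let the algebra be $\fk$, let $\lambda,\lambda'$ be dominant integral, and
let $\lambda$ be regular. On modules with infinitesimal character $\lambda$, the
functor $\mathcal N\mapsto(\mathcal N\otimes U)_{\lambda'}$ depends only on the
multiset $B$ of weights $\mu$ with $\lambda+\mu\in W_K\lambda'$ \cite{BG}. If
$B=\{\lambda'-\lambda\}$, it is the translation functor
$\psi_\lambda^{\lambda'}$. This is an equivalence for regular $\lambda'$ and a
Serre quotient functor in general \cite{BB,BGi}. Hence it takes simple objects
to simple objects or to zero, and non-isomorphic simple objects do not have
isomorphic non-zero images.

If $\lambda'$ is regular, $\alpha$ is simple and
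$B=\{\lambda'-\lambda,s_\alpha\lambda'-\lambda\}$, the functor is
$\psi_{\lambda''}^{\lambda'}\psi_\lambda^{\lambda''}$. Here $\lambda''$ is
dominant and lies on the wall of $\alpha$ only, and
$\psi_{\lambda''}^{\lambda'}$ is adjoint to $\psi_{\lambda'}^{\lambda''}$. All
these statements are functorial, so they hold for modules with a commuting
action of a second algebra.

\smallskip
\noindent(E) \cite{HS,SV}. Let $\alpha$ be a compact root which is simple in the
positive system $\{\gamma:(\lambda,\gamma)>0\}$. Let $F$ be a finite dimensional
$\fg$-module, and suppose that $\mu$ is its only weight with $\lambda+\mu$ in a
given $W$-orbit. If $(\lambda+\mu,\alpha)=0$, then
$(\delta_\lambda\otimes F)_{\lambda+\mu}=0$. This is an identity among the
constants in the character formula near the identity element, which are the same
for all coverings \cite{HW}.

\section{Computation of the infinitesimal action}

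From now on a {\em pair} $(\pi,T)$ satisfying \eqref{hom} may have $\pi$
non-unitary. We require that $\pi|_K$ be unitary with finite multiplicities, and
that the space $\M$ of $K$-finite vectors have finite length. Closed invariant
subspaces then correspond to submodules of $\M$.

Let $x_i$ be a basis of $\fp^+$, let $z=\sum z_ix_i$, and let $y_i$ be the dual
basis of $\fp^-$. The operators $T_i$ preserve $\M$. Differentiating \eqref{hom}
gives $[\pi(X),f(T)]=(Xf)(T)$, where $Xf=\frac{d}{dt}f(\exp(-tX)z)|_{t=0}$. In
particular, the $T_i$ and $\pi(x_i)$ give an action of the Weyl algebra
$\mathcal W$.

For $Y\in\fq$ write $\Ad(\exp z)Y=\sum c_a(z)X_a$ in a basis of $\fg$, and put
$$\varrho(Y)=\sum c_a(T)\pi(X_a).$$
The vector field of $\Ad(\exp z)Y$ vanishes at $z$. It follows that $\varrho(Y)$
commutes with $T$, and that brackets of these operators are computed pointwise
in $z$. So $\varrho$ is a representation of $\fq$. It also commutes with
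$\pi(\fp^+)$, since $\partial_{z_i}\Ad(\exp z)=\ad x_i\,\Ad(\exp z)$.
Conversely, if $\Ad(\exp(-z))X=\sum u_i(z)x_i+\sum v_b(z)Y_b$ with $Y_b\in\fq$,
then
\begin{equation}\label{star}
\pi(X)=\sum u_i(T)\pi(x_i)+\sum v_b(T)\varrho(Y_b).
\end{equation}
Thus $\M$ is a module over $\mathcal W\otimes\mathcal U(\fq)$, and this is what
{\em module} will mean. Every such module is a $\fg$-module by \eqref{star}. Its
morphisms are the linear maps commuting with $\fg$ and $T$. A module is
{\em reduced} if $\varrho(\fp^-)=0$.

A central element $Z$ of $\mathcal U(\fg)$ commutes with $\fp^+$, so its image
in $\mathcal W\otimes\mathcal U(\fq)$ does not involve $T$. It can therefore be
computed modulo the right ideal generated by the $T_i$, where
$\pi(Y)\equiv\varrho(Y)$ for $Y\in\fq$. Write
$Z\in Z_\fk+\fp^-\mathcal U(\fg)$ with $Z_\fk\in\mathcal U(\fk)$. On a reduced
module we obtain $\pi(Z)=\varrho(Z_\fk)$. We say that a reduced module has
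{\em parameter} $\lambda\in\ft/W_K$ if $\varrho|_\fk$ has generalized
infinitesimal character $\lambda-\rho_n$. Then $\pi$ has generalized
infinitesimal character $\lambda$. On any module, the same computation gives
$\pi(\Omega)=\varrho(\Omega_\fk)+2\sum\varrho(y_i)\pi(x_i)$. Hence
\begin{equation}\label{cas}
[\pi(\Omega),f(T)]=-2\sum(\partial_if)(T)\,\varrho(y_i).
\end{equation}

For a finite dimensional $\fq$-module $U$, let $\M\otimes U$ carry the diagonal
action of $\fq$. By \eqref{star} it is the module of the pair
\begin{equation}\label{twist}
\pi^U(g)=(\pi(g)\otimes1)J_U(g,T),\qquad T\otimes 1 .
\end{equation}
If $U$ is the restriction of a $\fg$-module, then
$\exp T=\exp(\sum T_i\otimes x_i)$ carries this action of $\fg$ to the ordinary
tensor product action. If $U$ is the character $2s\rho_n$, $s\in\mathbb R$, we
write $\M_s$ and $\pi_s$. In this case $\pi_s(g)=\pi(g)\det g'(T)^s$, and the
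parameter $\lambda$ becomes $\lambda+cs\zeta$.

A {\em link} from a reduced module $\M_1$ to a reduced module $\M_2$ is a
morphism $\M_1\otimes\fp^-\to\M_2$. Let $\M^0$ be the module obtained from $\M$
by replacing $\varrho(\fp^-)$ with zero. To give $\M$ is the same as to give
$\M^0$ and a link from $\M^0$ to itself whose components $\varrho(y_i)$ commute.

The centre of $\mathcal U(\fk)$, acting through $\varrho$, commutes with $K$ and
so acts locally finitely. Hence $\M^0$ is a direct sum of modules having a
parameter. Since $\varrho(\fp^-)$ lowers the eigenvalues of $\varrho(\zeta)$ by
one, these eigenvalues define a finite filtration of $\M$ with associated graded
module $\M^0$. In particular, a simple module is reduced and has a single
parameter.

Since $\fg$ is not of type $G_2$, $F_4$ or $E_8$, it has a non-trivial minuscule
module. We fix one and call it $F$.

\begin{Lemma}\label{minus}
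If $\Lambda$ is regular and $\mu\neq\mu'$ are weights of $F$, then $\Lambda+\mu$
and $\Lambda+\mu'$ are not conjugate under $W$.
\end{Lemma}

\begin{proof}
If $w(\Lambda+\mu)=\Lambda+\mu'$, then $w\Lambda-\Lambda$ is in the root
lattice. So $w$ lies in the Weyl group of the roots that are integral for
$\Lambda$. The weights of $F$ take the values $0,\pm1$ on coroots. Hence
$\Lambda+\mu$ and $\Lambda+\mu'$ lie in the closure of the chamber of $\Lambda$
for that group, and they must be equal.
\end{proof}

\begin{Proposition}\label{rigid}
Let $\M,\M'$ be reduced modules with the same regular parameter $\lambda$. Then
every $\fg$-homomorphism $R:\M\to\M'$ intertwines $T$ and $T'$. Consequently:
\begin{enumerate}
\item[(i)] a tuple associated with an irreducible $\pi$ with regular
infinitesimal character is determined by its parameter;
\item[(ii)] if $\pi$ is a finite sum of irreducible unitary representations
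$\pi_j$ with regular infinitesimal characters, then $\M^0$ is a direct sum of
modules of pairs $(\pi_j,T^{(j)})$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $F_0,F_1,\dots$ be the eigenspaces of $\zeta$ in $F$, in increasing order.
The module $\M\otimes F$ is filtered with reduced quotients $\M\otimes F_j$, and
$\M\otimes F_0$ is a submodule. By (D), the parameters of $\M\otimes F_j$ are
$\lambda+\mu$ with $\mu$ a weight of $F_j$. By Lemma \ref{minus}, the subspace
$\exp T\,(\M\otimes F_0)$ of the ordinary tensor product is exactly the sum of
the primary components belonging to the weights of $F_0$. Therefore $R\otimes1$
maps it into $\exp T'\,(\M'\otimes F_0)$. Comparing the components in $F_0$ and
then in $F_1$, we get
$$\sum_i(RT_i-T_i'R)u\otimes x_iv=0,\qquad u\in\M,\ v\in F_0 .$$
The map $\fp^+\to\Hom(F_0,F_1)$ is injective, since it is non-zero and $\fp^+$
is irreducible under $\fk$. Hence $RT_i=T_i'R$.

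For (i) take $R=1$. For (ii), the successive quotients of the filtration of $\M$
are modules of unitary pairs, and they are sums of modules with one parameter.
In each of these, the projections onto irreducible $\fg$-summands are bounded
and, as just shown, commute with $T$.
\end{proof}

\section{Construction of the tuples}\label{sec3}

The {\em parameter} of an irreducible $K$-module with highest weight
$\lambda-\rho$ is $\lambda$, and its {\em degree} is $q(\lambda)$. We call a
$\fq$-module $V$ {\em admissible} if its $K$-irreducible constituents have
regular parameters and, for each $q$, the sum $V^q$ of those of degree $q$ is
invariant under $\fp^-$. Let $V^0$ be $V$ with $\fp^-$ acting as zero (the
superscript $0$ will have only this meaning below), and let $\varphi(y)$ be the
original action of $y\in\fp^-$.

Let $H(V)$ be the direct sum, over all degrees $q$, of the spaces
$\ker\bar\partial/\overline{\operatorname{im}\bar\partial}$ of square integrable
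$(0,q)$-forms with values in the summand of $E_V$ of degree $q$. The metrics are
the invariant ones. Multiplication by a bounded holomorphic function commutes
with $\bar\partial$. So the coordinate functions define a commuting tuple $T_V$
on $H(V)$, which satisfies \eqref{hom}. It is the compression of a normal tuple
with spectrum in $\overline\D$ to a semi-invariant subspace. Hence
$\overline\D$ is a complete spectral set for it. We write $\M(V)$ for its
module.

\begin{Proposition}\label{model}
Let $V$ be admissible.
\begin{enumerate}
\item[(i)] If all constituents of $V$ have degree $q$, the Koszul homology of
$T_{V^0}-w$, $w\in\D$, is $V$ in degree $q$ and zero otherwise. This
identification is natural for bounded holomorphic bundle maps.
\item[(ii)] The identity map on forms is a $K$-equivariant similarity between
$T_V$ and $T_{V^0}$. It identifies $\M(V)^0$ with $\M(V^0)$, and $\varrho(y)$
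with the operator $\hat\varphi(y)$ induced on cohomology by the constant matrix
$\varphi(y)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) We first show that $\bar\partial$ has closed range, and for this we may take
$V$ irreducible. Decompose the square integrable forms by the Plancherel
theorem. On the part belonging to $\Ind(\omega\otimes e^{i\nu})$, the Laplacian
is a positive multiple of $|\lambda|^2-|\Lambda_\omega|^2+|\nu|^2$. Only
finitely many $\omega$ contribute, because a $K$-type of $V\otimes\wedge\fp^+$
has to occur. Suppose $A\neq1$ and $|\Lambda_\omega|=|\lambda|$ for one of them.
Then $\Ind(\omega\otimes1)$ has a non-zero harmonic vector, and so has
infinitesimal character $\lambda$ by \cite{CO}. But $\Lambda_\omega$ is singular
by Lemma \ref{cartan}. Hence $0$ is isolated in the spectrum of the Laplacian.
By (C), the complex $\mathcal L$ of square integrable forms with square
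integrable $\bar\partial$ has cohomology $H(V^0)$ in degree $q$ and none
elsewhere.

Tensor $\mathcal L$ with the exterior algebra on $\theta_1,\dots,\theta_d$. Give
it the differential $\nabla=\iota-\bar\partial$, where $\iota$ is contraction
with $z-w$. As in \cite{An}, put
$$b=|z-w|^{-2}\sum(\bar z_i-\bar w_i)\theta_i,\qquad
v=(1-\chi)\sum_{j\ge0}b\wedge(\bar\partial b)^j,$$
where $\chi\in C_c^\infty(\D)$ equals $1$ near $w$. Then $v$ is smooth on
$\C^d$, and $1-\nabla v$ has compact support in $\D$. Multiplication by $v$
preserves our complex, since the Bergman metric dominates a multiple of the
Euclidean one. So multiplication by $1-\nabla v$ is homotopic to the identity.
The same holds for the analogous complexes of compactly supported forms and of
locally square integrable forms. Hence the inclusions between the three
complexes are quasi-isomorphisms.

The last of the three computes the hypercohomology of the Koszul resolution of
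the sheaf $V$ concentrated at $w$. Its cohomology is thus $V$, in degree $0$.
Since $\mathcal L$ has cohomology in one degree only, the spectral sequence of
the double complex gives (i).

(ii) We have $J_V(g,z)=J_{V^0}(g,z)\exp\varphi(Y(g,z))$, and $Y(g,0)$ lies in
the conjugate of $\D$. So the metrics of $E_V$ and $E_{V^0}$ are uniformly
equivalent. In the latter, the norm of $\varphi(y)$ at $g0$ is
$\|\varphi(\Ad\kappa(g,0)^{-1}y)\|$. This is bounded, because
$\Ad\kappa(g,0)^{-1}$ on $\fp^-$ is the transpose of $g'(0)$. Thus
$\hat\varphi(y)$ is defined, and the two representations are related by
$$\pi_V(g)=\pi_{V^0}(g)\exp\sum Y_i(g,T)\hat\varphi(y_i),\qquad
Y=\sum Y_iy_i .$$
Differentiating, we see that $\pi_V-\pi_{V^0}$ is zero on $\fk+\fp^+$ and equals
$\hat\varphi$ on $\fp^-$. The module $\M(V^0)$ is reduced, being a sum of simple
modules. Now use \eqref{star}.
\end{proof}

We turn to induction. Let $\sigma$ be a representation of $P_e$, and let $S$ be
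a tuple on its space, with spectrum in $e+\overline\D_e$, satisfying \eqref{hom}
for $g\in P_e$. On the space of the normalized induced representation put
\begin{equation}\label{induced}
(f(T)u)(g)=(f\circ g)(S)\,u(g),\qquad g\in G .
\end{equation}
This defines a pair, whose module we denote by $I(\sigma)$. Restricting $u$ to
$K$ shows that $T$ is a direct integral of the tuples $kS$, $k\in K$. Define
$\sigma^U$ as in \eqref{twist}. By the cocycle identity, the map
$u\mapsto J_U(\cdot,S)^{-1}u$ gives
\begin{equation}\label{indtw}
I(\sigma)\otimes U\cong I(\sigma^U).
\end{equation}

Suppose that $(\sigma,S)$ is simple. Then $N_e$ acts trivially, because its Lie
algebra shifts the eigenvalues of $\xi_e$. Take a Cartan subalgebra $\fh$ of
$\fl_e$ which meets $\fg_e$ in a compact Cartan subalgebra. The {\em parameter}
$\Lambda\in\fh$ of $\sigma$ consists of its infinitesimal character for $\fl_e'$
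and its parameter as a module over $\D_e$.

\begin{Lemma}\label{param}
If $\lambda$ is the parameter of a simple subquotient of $I(\sigma)$, then
$(\lambda,\zeta)$ and $(\Lambda,\eta_e)$ are conjugate under $G^\C$.
\end{Lemma}

\begin{proof}
By \eqref{indtw}, $I(\sigma)_s=I(\sigma_s)$. The Jacobian character of the
isotropy algebra at $e$ is $c\eta_e$. On the boundary component, the Jacobian of
an element of $L'_e$ is constant. For $G_e$ it is the multiplier over $\D_e$ of
the corresponding character. So $\sigma_s$, and hence $I(\sigma_s)$, has
infinitesimal character $\Lambda+cs\eta_e$. This is therefore conjugate to
$\lambda+cs\zeta$ for every $s$. One of the finitely many inner isomorphisms
$\ft\to\fh$ does this for infinitely many $s$.
\end{proof}

The next lemma is of a type that goes back to Bruhat.

\begin{Lemma}\label{local}
Let $\sigma_1,\sigma_2$ be representations of $L_e$ of finite length with the
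same generalized infinitesimal character, regular for $\fg$. Every
$\fg$-homomorphism $R:I(\sigma_1)\to I(\sigma_2)$ has the form
$(Ru)(k)=R_0u(k)$, where $R_0$ commutes with $\fl_e$ and $K\cap L_e$.
\end{Lemma}

\begin{proof}
Let $F'$ be the eigenspace of $\xi_e$ in $F$ that is fixed by $N_e$. Let
$\Pi(k)$ be the orthogonal projection of $F$ onto $kF'$. The ordinary tensor
product $I(\sigma_i)\otimes F$ is induced from $\sigma_i\otimes F$, so it is
filtered according to the eigenspaces of $\xi_e$. By (D) and Lemma \ref{minus},
the first step of this filtration is the sum of the primary components belonging
to the weights of $F'$. This step is the range of multiplication by $\Pi$, so
$(1-\Pi)(R\otimes1)\Pi=0$.

The adjoint $R^*$ is a homomorphism between the modules induced from the
Hermitian duals of the $\sigma_i$, and the same argument applies to it. Hence
$R\otimes1$ commutes with $\Pi$. As $P_e$ is maximal, the entries of $\Pi$
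separate the points of $K/(K\cap L_e)$. So they generate the algebra of
$K$-finite functions, and $R$ commutes with this algebra. Thus $(Ru)(1)$ depends
only on $u(1)$, which defines $R_0$.
\end{proof}

Now let $\pi=\Ind_{MAN}^G(\omega\otimes e^{i\nu})$ be regular tempered, and let
$e=\sum\pm e_i$ be as in Lemma \ref{cartan}. Then $MA\subset L_e$, and we may
take $MAN\subset P_e$. Induction in stages gives
\begin{equation}\label{stages}
\pi=\Ind_{P_e}^G(\tau\otimes\delta),\qquad
\tau\otimes\delta=\Ind_{MAN\cap L_e}^{L_e}(\omega\otimes e^{i\nu}),
\end{equation}
with irreducible unitary representations $\tau$ of $L'_e$ and $\delta$ of $G_e$.
Since $\fg_e$ is an ideal in the Lie algebra of $M$, $\delta$ belongs to the
discrete series and does not depend on the signs in $e$. We call the
representations $\tau\otimes\delta$ obtained in this way {\em basic}. By Lemma
\ref{cartan} and regularity, all the coefficients of $\nu=\sum\nu_i\xi_{e_i}$
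are non-zero.

Fix one tripotent $e$ of each rank $\ell$. A {\em datum} $(\ell,\tau,V)$
consists of a representation $\tau$ of $L_e'$ and an admissible module $V$ for
$\D_e$, such that $\tau\otimes\delta$ is basic for every irreducible summand
$\delta$ of $H(V)$. When $\ell=0$, $\tau$ is just the central character. When
$\ell=r$, $V=H(V)$ is just a vector space. We define $T(\ell,\tau,V)$ by
\eqref{induced}, with
$$\sigma=\tau\otimes H(V),\qquad S=e+1\otimes T_V .$$

\section{Conditions imposed by the character}

We now show that the parameter of a tuple can be read off from the character of
$\pi$, up to $2^m$ choices.

\begin{Proposition}\label{char}
Let $(\pi,T)$ be a pair with $\pi$ irreducible and unitary, and with regular
parameter $\lambda$. Let $\Lambda\in\fh$ be an exponent of the character of
$\pi$. Then $(\lambda,\zeta)$ is conjugate to $(\Lambda,\eta_e)$ for one of the
tripotents $e=\sum\pm e_i$ of Lemma \ref{cartan}.
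\end{Proposition}

\begin{proof}
There is a unique $\eta\in\fh$ such that $(\Lambda,\eta)$ is conjugate to
$(\lambda,\zeta)$. Let $\Theta_s$ be the character of $\pi_s$. The operators
$\pi_s(g)$ depend continuously on $s$ in norm, locally uniformly in $g$, and
$\pi_s|_K$ differs from $\pi|_K$ by a scalar character. The usual trace class
estimate, using a negative power of the Laplacian of $K$, then shows that
$\Theta_s\to\Theta_0$ as distributions when $s\to0$. For small $s$, the
conjugates of $\lambda+cs\zeta$ in $\fh$ stay apart from each other. Hence, by
(B), $\Lambda+cs\eta$ is an exponent of $\Theta_s$ for all small $s$.

Let $X_0\in\fb_0$ have trivial exponential in $G^\C$. Such elements span
$\fb_0$. In $G$ the element $\exp X_0$ is central, and
$$\pi_s(\exp X_0)=\exp\big(cs(\zeta,X_0)\big)\,\pi(\exp X_0)$$
is a scalar. Translation by $X_0$ preserves $\fb_0+C$ and the Weyl denominator,
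and it multiplies $\Theta_s$ by this scalar. So the scalar equals
$\exp(\Lambda+cs\eta,X_0)$ for all small $s$. This forces
$(\eta,X_0)=(\zeta,X_0)$. Now apply Lemma \ref{cartan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By (C) and Proposition \ref{model}, only uniqueness remains. Apply Proposition
\ref{char} with $\fh=\ft$, so that $e=0$ and $\eta_e=\zeta$. The stabilizer of
$\zeta$ in $W$ is $W_K$. So every tuple associated with $\delta_\lambda$ has
parameter $\lambda$, and Proposition \ref{rigid}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The character of $\pi$ is not zero near the identity, since
$\operatorname{tr}\pi(\phi*\phi^*)>0$ for suitable $\phi$ of arbitrarily small
support. So it has an exponent $\Lambda$ on some $\fh$. The pair
$(\Lambda,\eta_e)$ determines $\lambda$ modulo $W_K$. By Propositions \ref{char}
and \ref{rigid}(i) there are at most $2^{\dim\fa_0}\le2^r$ tuples. If $\pi$ is
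regular tempered, (A) lets us take for $\fh$ the Cartan subalgebra from which
$\pi$ is induced. This gives the bound $2^m$.

For each of the $2^m$ choices of $e$, formulas \eqref{stages} and
\eqref{induced}, with the tuple of Theorem \ref{thA} on $\delta$, give a tuple
associated with $\pi$. All the inducing pairs have the same parameter
$\Lambda=\Lambda_\omega+i\nu$. If the tuples for $e$ and $e'$ coincide, Lemma
\ref{param} gives an element of the Weyl group of $\fh$ which fixes $\Lambda$
and takes $\eta_{e'}$ to $\eta_e$. Since $\Lambda$ is regular, $e=e'$.
\end{proof}

In particular, every pair with regular tempered $\pi$ is equivalent to some
$T(\ell,\tau,V)$ with $V$ irreducible.

\section{The regular tempered case}

To pass to finite sums we have to find all links between the simple modules. We
begin with the discrete series.

\begin{Lemma}\label{link1}
Let $V_1,V_2$ be irreducible, with regular parameters $\lambda_1,\lambda_2$ and
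degrees $q_1,q_2$. If $q_1\ne q_2$, every link from $\M(V_1)$ to $\M(V_2)$ is
zero. If $q_1=q_2$, then $\varphi\mapsto\hat\varphi$ is a bijection from
$\Hom_K(V_1\otimes\fp^-,V_2)$ onto the space of links.
\end{Lemma}

\begin{proof}
Put $\M_i=\M(V_i)$. This module is simple, and it has parameter $\lambda_i$ by
the proof of Theorem \ref{thA}. When $q_1=q_2$, Proposition \ref{model}, applied
to $V_1\oplus V_2$, shows that $\hat\varphi$ is a link and determines $\varphi$.
So we only need an upper bound for the space of links, which is
$\Hom((\M_1\otimes\fp^-)_{\lambda_2},\M_2)$.

Let $B$ be the set of roots $\beta$ of $\fp^-$ with
$\lambda_1+\beta\in W_K\lambda_2$. If $B$ is empty there are no links. Otherwise
the equivalence $\psi_{\lambda_1}^{\lambda_2}$ is defined. (The shift by the
central element $\rho_n$ plays no role in (D).) It commutes with taking Koszul
homology at $0$. By Proposition \ref{model}(i), restricted to $K$-finite
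vectors, this homology of $\M_i$ is non-zero exactly in degree $q_i$. Hence
\begin{equation}\label{deg}
\psi_{\lambda_1}^{\lambda_2}\M_1\cong\M_2\quad\text{implies}\quad q_1=q_2 .
\end{equation}

Suppose first that $B=\{\lambda_2-\lambda_1\}$. By (D), the module
$(\M_1\otimes\fp^-)_{\lambda_2}=\psi_{\lambda_1}^{\lambda_2}\M_1$ is simple. So
the links form a space of dimension at most one, which is zero unless $q_1=q_2$.
Also $V_2$ occurs once in $V_1\otimes\fp^-$. This settles the first case.

In the remaining case, $\lambda_1+\beta'$ is not dominant for some $\beta'\in B$.
Then there is a simple compact root $\alpha$ with
$\langle\lambda_1,\alpha^\vee\rangle=1$ and
$\langle\beta',\alpha^\vee\rangle=-2$. So there are two root lengths, and in the
usual coordinates we are in one of two situations:
$$\begin{array}{llll}
\fg=\mathfrak{sp}(2n):&\alpha=\varepsilon_i-\varepsilon_{i+1},&
\beta'=-2\varepsilon_i,&\mu=-\varepsilon_i;\\[2pt]
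\fg=\mathfrak{so}(2n+3):&\alpha=\varepsilon_n,&
\beta'=-\varepsilon_0-\varepsilon_n,&
\mu=\frac12(\varepsilon_0+\dots+\varepsilon_{n-1}-\varepsilon_n).
\end{array}$$
Here $\mu$ is a weight of $F$, chosen so that $\lambda''=\lambda_1+\mu$ is
dominant for $\fk$ and lies on the wall of $\alpha$ only. With
$\beta=\beta'+\alpha$ we have $\lambda_2=\lambda_1+\beta$ and
$B=\{\beta,\beta'\}$.

We claim that there are no non-zero links. By (D), the space of links is
$\Hom(\psi_{\lambda_1}^{\lambda''}\M_1,\psi_{\lambda_2}^{\lambda''}\M_2)$.
Suppose it is non-zero. Since
$\psi_{\lambda_1}^{\lambda''}=\psi_{\lambda_2}^{\lambda''}
\psi_{\lambda_1}^{\lambda_2}$, (D) gives
$\psi_{\lambda_1}^{\lambda_2}\M_1\cong\M_2$. So $q_1=q_2$ by \eqref{deg}. As
$(\beta,\gamma)\le0$ for all roots $\gamma$ of $\fp^+$, no such root changes
sign between $\lambda_1$ and $\lambda_2$.

It follows that $\alpha$ is simple in the positive system defined by
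$\lambda_1$. Indeed, otherwise $\alpha=\gamma+\gamma'$ with both roots positive
on $\lambda_1$, where $\gamma$ belongs to $\fp^+$ and $\gamma'$ to $\fp^-$.
Normalize the $\varepsilon_j$ to be orthonormal. Then
$0<(\lambda_1,\gamma)<(\lambda_1,\alpha)\le1$. In the first situation
$\gamma=\varepsilon_i+\varepsilon_j$ for some $j$, and in the second $\gamma$ is
$\varepsilon_0$ or $\varepsilon_0+\varepsilon_n$. In each case
$(\beta,\gamma)\le-1$, so $\gamma$ changes sign, which was excluded.

Let $F_j$ contain the weight $\mu$. By Lemma \ref{minus},
$\psi_{\lambda_1}^{\lambda''}\M_1=(\M_1\otimes F_j)_{\lambda''}$. As a
$\fg$-module this is a subquotient of
$(\delta_{\lambda_1}\otimes F)_{\lambda''}$, which is zero by (E). This
contradiction proves the claim.
\end{proof}

For $y\in\fp^-$ let $y|_e$ be its restriction, as a linear form, to
$\fp_0^+(e)$. A link $\Phi$ from $\delta$ to $\delta'$ over $\D_e$ gives a map
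$I(\tau\otimes\delta)\otimes\fp^-\to I(\tau\otimes\delta')$ by
\begin{equation}\label{indlink}
(\Ind\Phi)(u\otimes y)(k)=\Phi\big(u(k)\otimes(\Ad k^{-1}y)|_e\big),
\qquad k\in K .
\end{equation}

\begin{Lemma}\label{link2}
Let $\sigma=\tau\otimes\delta$ and $\sigma'=\tau'\otimes\delta'$ be basic
representations for the fixed tripotents $e$ and $e'$. If there is a non-zero
link from $I(\sigma)$ to $I(\sigma')$, then $e=e'$, $\tau\cong\tau'$, and the
link is of the form \eqref{indlink}. If the modules $I(\sigma)$ and $I(\sigma')$
are isomorphic, then $e=e'$ and $\sigma\cong\sigma'$.
\end{Lemma}

\begin{proof}
Let $\Lambda,\Lambda'$ be the parameters of $\sigma,\sigma'$, with imaginary
parts $\nu,\nu'$. By \eqref{indtw}, $I(\sigma)\otimes\fp^-=I(\sigma^{\fp^-})$.
Let $\sigma_1$ be a simple subquotient of $\sigma^{\fp^-}$ such that
$I(\sigma')$ is a subquotient of $I(\sigma_1)$.

Since $\fp^-$ is a $\fq$-submodule of $\fg$, $\sigma_1$ is a subquotient of the
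ordinary tensor product $\sigma\otimes\fg$. By (D), its parameter $\Lambda_1$ is
conjugate under the Weyl group of $\fl_e$ to $\Lambda+\beta$, where $\beta$ is a
root or zero. The Weyl group of $\fg_e$ fixes $\nu$, so we may take
$\operatorname{Im}\Lambda_1=\nu$. By Lemma \ref{param}, some $g\in G^\C$ takes
$(\Lambda',\eta_{e'})$ to $(\Lambda_1,\eta_e)$. As $\Lambda'$ is regular, $g$
matches the two Cartan subalgebras, and so takes $\nu'$ to $\nu$. By Lemma
\ref{conj}, $e=e'$ and $g$ centralizes $\xi_e$. Therefore {\em $\sigma_1$ and
$\sigma'$ have the same infinitesimal character for $\fl_e$}. In particular,
$\xi_e$ acts on $\sigma_1$ by an imaginary scalar.

The annihilator in $\fp^-$ of the tangent space $\fp_0^+(e)$ of the boundary
component defines a subrepresentation of $\sigma^{\fp^-}$. On it, the
eigenvalues of $\xi_e$ have real part $1$ or $2$. So it contains no such
$\sigma_1$, and every link vanishes on the module induced from it.

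The quotient of $\sigma^{\fp^-}$ is $\tau\otimes(\delta\otimes\fp_e^-)$, where
$\fp_e^-=\fp^-\cap\fg_e$. By the statement in italics, a link is non-zero only
on the module induced from its primary component with the infinitesimal
character of $\sigma'$. By Lemma \ref{local}, the link comes from a homomorphism
$R_0:\tau\otimes(\delta\otimes\fp_e^-)\to\tau'\otimes\delta'$. Evaluation at
$k=1$ shows that $R_0$ also intertwines the tuples. Schur's lemma now gives
$\tau\cong\tau'$ and $R_0=1\otimes\Phi$ for a link $\Phi$.

The last assertion follows by the same argument with $\sigma_1=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
We first identify the module $\M$ of $T(\ell,\tau,V)$. Filter $V$ by the
eigenvalues of the analogue of $\zeta$ for $\D_e$, and induce. By Lemma
\ref{param}, the eigenvalue of $\varrho(\zeta)$ on each successive quotient
differs from the corresponding eigenvalue on $V$ by a constant depending only on
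$\tau$. So the induced filtration is the one defined by $\varrho(\zeta)$, and
$$\M^0=I(\tau\otimes H(V^0)).$$
On an induced representation, $\Omega$ acts pointwise as the Casimir operator of
$L_e$ plus a constant. Apply \eqref{cas} over both $\D$ and $\D_e$, and use
Proposition \ref{model}(ii). We find that the link defining $\M$ is
$\Ind\hat\varphi$, where $\varphi$ is the action of $\fp_e^-$ on $V$.

(i) Let $\M$ be the module of $(\pi,T)$. By Proposition \ref{rigid}(ii) and
Section 4, $\M^0$ is a direct sum of modules $I(\tau\otimes H(V^0))$ with
distinct $(\ell,\tau)$, where each $V^0$ is a sum of irreducibles. By Lemmas
\ref{link2} and \ref{link1}, the link $\varrho|_{\fp^-}$ preserves each of these
summands. On each it equals $\Ind\hat\varphi$, for an equivariant map
$\varphi:V^0\otimes\fp_e^-\to V^0$ that preserves degrees.

The operators $\varrho(y)$ commute. Evaluating at $k=1$, we see that the
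$\hat\varphi(y)$ commute. By Proposition \ref{model}(i), so do the $\varphi(y)$.
Hence $\varphi$ makes $V^0$ into an admissible module $V$, and $\M$ is
isomorphic to the module of $\bigoplus T(\ell,\tau,V)$. A $\fg$-homomorphism
between finite sums of irreducible unitary representations is bounded. So this
isomorphism extends to the required invertible operator.

(ii) By the last remark, the intertwining operators are the morphisms of
modules. These are the morphisms of the reduced modules that commute with the
links. By Lemma \ref{link2} and Schur's lemma, a morphism of the reduced modules
is zero unless $(\ell,\tau)=(\ell',\tau')$. In that case it is induced by a map
$V\to V'$ commuting with the isotropy group. By Proposition \ref{model}(i), it
commutes with the links if and only if that map commutes with $\fp_e^-$.

(iii) The similarity of Proposition \ref{model}(ii), tensored with $\tau$,
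commutes with $K\cap L_e$. Applied pointwise on $K$, it gives a similarity
between the tuples of $T(\ell,\tau,V)$ and $T(\ell,\tau,V^0)$. The latter is a
direct sum of tuples with irreducible representations. Each of them is a direct
integral of tuples having $\overline\D$ as a complete spectral set.
\end{proof}

An invariant inner product on a finite sum of irreducible unitary
representations amounts to an inner product on each multiplicity space. So
Theorem \ref{thC} gives the following.

\begin{Corollary}\label{unitary}
Up to unitary equivalence, the pairs $(\pi,T)$ of Theorem \ref{thC} are exactly
the sums $\bigoplus T(\ell,\tau,V)$, with an arbitrary inner product on the
multiplicity space of each irreducible representation of $G$. Two choices of
inner products give equivalent pairs if and only if they differ by automorphisms
of the bundles $E_V$.
\end{Corollary}

If the tuple $T$ is irreducible, it determines $\pi$, because $G$ has no
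non-trivial characters. So the corollary also decides unitary equivalence
between the irreducible tuples in this list.

\begin{Corollary}\label{cohom}
Let $\pi$ be a finite sum of irreducible unitary representations of the image of
$G$ in $G^\C$, each with the infinitesimal character of a finite dimensional
representation. Then $\pi$ is associated with a homogeneous tuple if and only if
all its summands are in the discrete series. In that case the tuples are those
of Theorem \ref{thC} with $\ell=0$.
\end{Corollary}

\begin{proof}
Suppose there is a tuple. By Proposition \ref{rigid}(ii), each summand is
associated with a tuple. By \cite{SR}, a summand is a Vogan-Zuckerman module,
cohomologically induced from a character of a Levi subgroup $L$ whose Lie
algebra contains $\ft\cap\fg_0$. The exponents of its character on $\ft$ include
an orbit of the Weyl group $W_L$; this follows from the computation of its Dirac
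cohomology in \cite{HKP}. By Proposition \ref{char} they lie in a single regular
$W_K$-orbit. Hence $W_L\subset W_K$. So $L$ is compact and the summand is in the
discrete series. The rest follows from Theorems \ref{thA} and \ref{thC}.
\end{proof}

\section{Examples}

Let $\D$ be the disc. Suppose that $\zeta$ has the simple eigenvalues
$-a,\dots,-a-n$ on $V$, and that $\fp^-$ acts by a shift with non-zero weights.
For $a>\frac12$ all constituents have degree $0$. Corollary \ref{unitary} then
gives the operators $M^{(\lambda,\boldsymbol\mu)}$ of \cite{KM1,KM2} with
$\lambda=a+\frac n2$, and the numbers $\mu_j$ record the inner products on the
multiplicity spaces. Degree $1$ gives their adjoints. The range
$0<a\le\frac12$, which those papers also cover, is not regular tempered.

An irreducible principal series representation with $\nu\neq0$ has $m=1$. Its
two operators $T_+,T_-$ are the bilateral shifts of \cite{BM}. On $n$ copies of
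this representation, the homogeneous operators are exactly
$$T_+\otimes Q+T_-\otimes(1-Q),$$
where $Q$ is an idempotent $n\times n$ matrix. For $n=2$ compare \cite{Ha}.

Now let $\D$ be the domain of symmetric $2\times2$ matrices, so that $d=3$ and
$r=2$. A parameter is a pair $\lambda=(a,b)$ of real numbers with $a-b$ a
positive integer. It is regular if $a$, $a+b$ and $b$ are non-zero, and its
degree is the number of positive ones among them. Degrees $0$ and $3$ give
multiplication tuples on Bergman spaces and their adjoints. Degrees $1$ and $2$
give Fredholm triples with homology in a middle degree.

For instance, the parameters $(2,-7)$ and $(2,-9)$ both have degree $1$, and
they differ by a root of $\fp^-$. The corresponding indecomposable bundle gives
a homogeneous triple on $\delta_{(2,-7)}\oplus\delta_{(2,-9)}$. It is similar to
the direct sum of the two basic triples, but by no similarity that commutes with
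$G$. The parameters $(1,-4)$ and $(-1,-4)$ also differ by a root of $\fp^-$, but
they have different degrees. So the only homogeneous triple on
$\delta_{(1,-4)}\oplus\delta_{(-1,-4)}$ is the direct sum.

Finally, the four classes of Cartan subalgebras for this domain have
$m=0,1,1,2$. The regular tempered representations of the four series are
therefore associated with exactly $1$, $2$, $2$ and $4$ homogeneous triples.

\begin{thebibliography}{99}

\bibitem{An} M. Andersson, \emph{Integral representation with weights I}, Math.
Ann. 326 (2003), 1--18.

\bibitem{AZ} J. Arazy and G. Zhang, \emph{Homogeneous multiplication operators
on bounded symmetric domains}, J. Funct. Anal. 202 (2003), 44--66.

\bibitem{BM} B. Bagchi and G. Misra, \emph{The homogeneous shifts}, J. Funct.
Anal. 204 (2003), 293--319.

\bibitem{BB} A. Beilinson and J. Bernstein, \emph{Localisation de
$\fg$-modules}, C. R. Acad. Sci. Paris 292 (1981), 15--18.

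\bibitem{BGi} A. Beilinson and V. Ginzburg, \emph{Wall-crossing functors and
$\mathcal D$-modules}, Represent. Theory 3 (1999), 1--31, Section 2.

\bibitem{BG} J. Bernstein and S. Gelfand, \emph{Tensor products of finite and
infinite dimensional representations of semisimple Lie algebras}, Compositio
Math. 41 (1980), 245--285.

\bibitem{CO} W. Casselman and M. S. Osborne, \emph{The $\mathfrak n$-cohomology
of representations with an infinitesimal character}, Compositio Math. 31 (1975),
219--227.

\bibitem{HC} Harish-Chandra, \emph{Invariant eigendistributions on a semisimple
Lie group}, Trans. Amer. Math. Soc. 119 (1965), 457--508.

\bibitem{Ha} S. Hazra, \emph{Homogeneous $2$-shifts}, arXiv:1711.01805.

\bibitem{HS} H. Hecht and W. Schmid, \emph{A proof of Blattner's conjecture},
Invent. Math. 31 (1975), 129--154.

\bibitem{HW} R. Herb and J. A. Wolf, \emph{The Plancherel theorem for general
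semisimple groups}, Compositio Math. 57 (1986), 271--355.

\bibitem{HKP} J.-S. Huang, Y.-F. Kang and P. Pand\v zi\'c, \emph{Dirac
cohomology of some Harish-Chandra modules}, Transform. Groups 14 (2009),
163--173.

\bibitem{KM1} A. Kor\'anyi and G. Misra, \emph{Homogeneous operators on Hilbert
spaces of holomorphic functions}, J. Funct. Anal. 254 (2008), 2419--2436.

\bibitem{KM2} A. Kor\'anyi and G. Misra, \emph{Multiplicity-free homogeneous
operators in the Cowen-Douglas class}, arXiv preprint, 2009.

\bibitem{KM3} A. Kor\'anyi and G. Misra, \emph{A classification of homogeneous
operators in the Cowen-Douglas class}, Adv. Math. 226 (2011), 5338--5360.

\bibitem{KM4} A. Kor\'anyi and G. Misra, \emph{Homogeneous Hermitian holomorphic
vector bundles and the Cowen-Douglas class over bounded symmetric domains}, Adv.
Math. 351 (2019), 1105--1138.

\bibitem{Ko} B. Kostant, \emph{On the tensor product of a finite and an infinite
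dimensional representation}, J. Funct. Anal. 20 (1975), 257--285.

\bibitem{Lo} O. Loos, \emph{Bounded symmetric domains and Jordan pairs},
University of California, Irvine, 1977.

\bibitem{MNV} G. Misra, E. K. Narayanan and C. Varughese, \emph{Mackey
imprimitivity and commuting tuples of homogeneous normal operators},
arXiv:2402.15737.

\bibitem{MU} G. Misra and H. Upmeier, \emph{Homogeneous vector bundles and
intertwining operators for symmetric domains}, arXiv:1507.08636.

\bibitem{NO} M. S. Narasimhan and K. Okamoto, \emph{An analogue of the
Borel-Weil-Bott theorem for hermitian symmetric pairs of non-compact type}, Ann.
of Math. 91 (1970), 486--511.

\bibitem{SR} S. Salamanca-Riba, \emph{On the unitary dual of real reductive Lie
groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case},
Duke Math. J. 96 (1999), 521--546.

\bibitem{Sa} I. Satake, \emph{Algebraic structures of symmetric domains},
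Princeton University Press, 1980.

\bibitem{Sch} W. Schmid, \emph{$L^2$-cohomology and the discrete series}, Ann.
of Math. 103 (1976), 375--394.

\bibitem{SV} B. Speh and D. Vogan, \emph{Reducibility of generalized principal
series representations}, Acta Math. 145 (1980), 227--299.

\bibitem{Wo} J. A. Wolf, \emph{Unitary representations on partially holomorphic
cohomology spaces}, Mem. Amer. Math. Soc. 138 (1974); updated in
\emph{Representations on partially holomorphic cohomology spaces, revisited},
arXiv:1708.00105.

\bibitem{WK} J. A. Wolf and A. Kor\'anyi, \emph{Generalized Cayley
transformations of bounded symmetric domains}, Amer. J. Math. 87 (1965),
899--939.

\end{thebibliography}

\end{document}
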